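\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\kdrei}{\mathrm{K3}^{[n]}}
\newcommand{\pol}{\underline{d}}

\title[Polarization types via a class of degree four]{Polarization types of
Lagrangian fibrations via a class of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

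\begin{document}

\begin{abstract}
B.~Wieneck proved that the polarization type of a Lagrangian fibration is
invariant under deformation, and that it is principal if the total space is of
$\kdrei$--type. We give a short cohomological proof. In place of moduli spaces,
monodromy invariants and Beauville--Mukai systems, it restricts a single
integral class of degree four to a smooth fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f \colon X \to B$ be a Lagrangian fibration on an irreducible holomorphic
symplectic manifold of dimension $2n$, projective or not. A smooth fiber $F$ is
an abelian variety, and a suitable K\"ahler class of $X$ restricts to a
primitive integral class $\theta$ on $F$. The type
$\pol(f) = (d_1, \ldots, d_n)$ of the polarization $\theta$ is the
\emph{polarization type} of $f$. The purpose of this note is a new proof of the
following theorem of B.~Wieneck.

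\begin{theo}[{\cite[Thm.~1.1]{Wie16}}]\label{maini}
Every Lagrangian fibration $f \colon X \to B$ has a well defined polarization
type $\pol(f)$, with the following properties.
\begin{enumerate}
\item \emph{(Theorem \ref{deform})} Deformation equivalent Lagrangian
fibrations have equal polarization types.
\item \emph{(Theorem \ref{main})} For $X$ of $\kdrei$--type one has
$\pol(f) = (1, \ldots, 1)$.
\end{enumerate}
\end{theo}

The substance lies in (ii). Here $B = \IP^n$, and we put
$\lambda = c_1(f^*\ko(1))$. If some integral class has Beauville--Bogomolov
pairing $1$ with $\lambda$, then (ii) follows at once from Fujiki's relation.
This is well known, compare \cite{DHMV24}. However, the divisibility of
$\lambda$ can be any positive integer whose square divides $n-1$, see
\cite[Ex.~3.1]{Mar14}. The only proof we know that covers all divisibilities is
the one in \cite{Wie16}, which builds on work of E.~Markman \cite{Mar14}. It
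uses the classification of isotropic classes up to monodromy and finds a
Beauville--Mukai system in each orbit. It then deforms $f$ to that system by
means of the global Torelli theorem, and determines the Picard number of a
generic Jacobian in the system.

We never deform the fibration. We use only that $X$ has the same integral
cohomology ring as the Hilbert scheme $S^{[n]}$ of a K3 surface. Write
$\lambda = a + t\delta$ in $H^2(S,\IZ) \oplus \IZ\delta$. Fujiki's relation
shows that $d_1 \cdots d_n = m^n$ for an integer $m$ prime to $t$. Let
$w \in H^4(X,\IZ)$ correspond to the locus of subschemes of $S$ passing through
a given point. The new observation is the formula
\[ w|_F \ = \ \frac{t^2}{m^2} \cdot \frac{\theta^2}{2} \, . \]
The left hand side is integral, so $m^2$ divides $d_2$. Hence $m^{2n-2}$ divides
$m^n$, which proves (ii) for $n \geq 3$. The cases $n \leq 2$ are immediate.

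Section \ref{background} states the results we quote. The main one not used in
\cite{Wie16} is a theorem of J.~Shen, Q.~Yin and C.~Voisin on rational
cohomology. None of them implies principality: all are valid for generalized
Kummer type as well, where $\pol(f)$ is not principal \cite{Wie18}. Section
\ref{poltypes} proves (i) by a shortened form of Wieneck's argument. Section
\ref{hilbert} computes the intersection numbers of $w$, and Section
\ref{kdreisec} proves (ii).

\section{Irreducible symplectic manifolds and Lagrangian fibrations}
\label{background}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$ with
symplectic form $\sigma$. We write $q$ for the Beauville--Bogomolov form and
$(\cdot,\cdot)$ for the bilinear form with $(y,y) = q(y)$. There is a constant
$c_X > 0$ such that for all $y \in H^2(X,\CC)$ and all line bundles $L$
\begin{gather}
\int_X y^{2n} \ = \ c_X \, \frac{(2n)!}{2^n n!} \, q(y)^n \, , \label{fujiki} \\
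q(y) = 0 \ \Longrightarrow \ y^{n+1} = 0 \, , \label{nilp} \\
q(c_1(L)) = 0 \ \Longrightarrow \ \chi(X,L) = n+1 \, . \label{rr}
\end{gather}
See \cite[\S 23]{GHJ03} for Fujiki's relation \eqref{fujiki} and for \eqref{rr},
and \cite{Bog96, Ver96} for \eqref{nilp}. The manifold $X$ is of
\emph{$\kdrei$--type} if it is a deformation of $S^{[n]}$ for a K3 surface $S$.
In that case $c_X = 1$.

A \emph{Lagrangian fibration} is a holomorphic surjection $f \colon X \to B$
with connected fibers onto a normal complex space with $0 < \dim B < 2n$. The
regular values of $f$ in the smooth locus of $B$ form a connected open set
$B^\circ$, and the fibers over it are the \emph{smooth fibers}. By results of
D.~Matsushita \cite{Mat99, Mat03}, see also \cite{GL14, HM22}, the base $B$ is
projective of dimension $n$ and each smooth fiber $F$ is a complex torus with
$\sigma|_F = 0$.

Let $A$ be an ample line bundle on $B$ and $\lambda = c_1(f^*A)$. Then
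$\lambda^n = (A^n)[F]$ and $\lambda^{2n} = 0$, so $q(\lambda) = 0$. The
coefficient of $s^n$ in \eqref{fujiki} for $y = \lambda + sx$ gives
\begin{equation}\label{degree}
(A^n) \int_F x^n \ = \ c_X \, n! \, (\lambda,x)^n
\qquad \text{for all } x \in H^2(X,\CC) \, .
\end{equation}

\begin{theo}[\textsc{Shen--Yin, Voisin}, \cite{SY22}]\label{rankone}
For a smooth fiber $F$ and $0 \leq k \leq n$, the restriction
$H^{2k}(X,\IQ) \to H^{2k}(F,\IQ)$ has rank one.
\end{theo}

We need this only for $k = 2$. A short proof, which assumes neither that $X$ is
projective nor that $B$ is smooth, is given by D.~Huybrechts and M.~Mauri
\cite[Thm.~2.1]{HM22}. Its ingredients are Deligne's invariant cycle theorem and
a ring automorphism of $H^*(X,\CC)$ that moves $\lambda$ to $\sigma$.

\begin{theo}\label{base}
If $B$ is smooth, or if $X$ is of $\kdrei$--type, then $B \cong \IP^n$.
\end{theo}

The first case is due to J.-M.~Hwang \cite{Hwa08} and to D.~Greb and C.~Lehn
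\cite{GL14}. The second is \cite[Thm.~1.3, Rem.~1.8]{Mar14} together with
\cite[Thm.~1.2, Cor.~1.1]{Mat13}. The preprint \cite{OAI26} treats projective
fibrations of every deformation type. As in \cite{Wie16}, we quote Theorem
\ref{base} to pass from a normal base to $\IP^n$. We do not simplify this step,
and the published proof of the second case does use the global Torelli theorem.
Once the base is $\IP^n$, nothing below depends on that theorem or on the
monodromy group.

The next fact is due to L.~Kamenova and M.~Verbitsky \cite{KV26} and to
Y.-J.~Kim, K.~Oguiso and E.~Shinder \cite{KOS26}. For $\kdrei$--type it also
follows from the results of Markman and Matsushita just cited. To stay
independent of those, we reproduce the argument of \cite{KOS26}.

\begin{lem}\label{primitive}
For every Lagrangian fibration $f \colon X \to \IP^n$ the class
$c_1(f^*\ko(1))$ is primitive in $H^2(X,\IZ)$.
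\end{lem}

\begin{proof}
We use Koll\'ar's theorems in their K\"ahler form. As $K_X$ is trivial, they say
the following about a line bundle $M$ that has a metric whose curvature is the
pullback of a K\"ahler form on $\IP^n$. The sheaves $R^if_*M$ are torsion free
\cite{Tak95}, they have no higher cohomology \cite{Mts16}, and
$Rf_*M \cong \bigoplus_i R^if_*M[-i]$ \cite{Tak95, Fuj16}.

Suppose the class is not primitive. Since $\mathrm{Pic}(X) = H^{1,1}(X,\IZ)$, we
have $f^*\ko(1) = L^k$ with $k \geq 2$. Put $E_i = R^if_*L$ and
$E'_i = R^if_*L^{k-1}$. Relative duality reads
$Rf_*L[n] \cong R\mathcal{H}om(Rf_*L^{k-1}, \ko(-n))$, so
\[ E_i \ \cong \ \bigoplus_{j \geq 0}
\mathcal{E}xt^j(E'_{n-i+j}, \ko(-n)) \qquad \text{for all } i \in \IZ \, . \]
The summands with $j > 0$ are torsion, hence zero. Thus all $E'_i$ are locally
free and $E_i \cong (E'_{n-i})^\vee(-n)$. The vanishing theorem and Serre
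duality now give $H^j(E_i(r)) = 0$ for $j > 0$, $r \geq 0$, and also for
$j < n$, $r < 0$. By Horrocks' criterion \cite[I, Thm.~2.3.1]{OSS80}, $E_i$ is a
sum of line bundles $\ko(-l)$, and the same vanishing forces $0 \leq l \leq n$.

Let $e_l$ count the summands $\ko(-l)$ of all $E_i$, with sign $(-1)^i$. By
\eqref{rr},
\[ \frac{\sum_l e_l z^l}{(1-z)^{n+1}}
\ = \ \sum_{r \geq 0} \chi(X,L^{1+kr}) \, z^r \ = \ \frac{n+1}{1-z} \, . \]
Evaluating these rational functions at $z = -1$ gives
$(n+1)2^n \leq \sum_i \operatorname{rk} E_i = \sum_i h^i(F,L|_F)$ for a general
fiber $F$. But $L|_F$ is a torsion line bundle on a torus, so the last sum is
$0$ or $2^n$. This is a contradiction.
\end{proof}

\section{The polarization type of a Lagrangian fibration}\label{poltypes}

In this section $X$ has arbitrary deformation type. If $\theta$ is a
polarization on an $n$--dimensional torus $F$, then $H^1(F,\IZ)$ has a basis
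$u_1, v_1, \ldots, u_n, v_n$ with
\begin{equation}\label{normalform}
\theta \ = \ \sum_{i=1}^n d_i \, u_i \wedge v_i \, , \qquad
d_i > 0 \, , \quad d_1 \mid d_2 \mid \cdots \mid d_n \, .
\end{equation}
The elementary divisors $(d_1, \ldots, d_n)$ form the \emph{type} of $\theta$,
see \cite[3.1]{BL04}. One has $\int_F \theta^n = n! \, d_1 \cdots d_n$, and
$\theta$ is primitive if and only if $d_1 = 1$.

The following lemma is well known and goes back to C.~Voisin and K.~Oguiso, see
\cite[\S 2]{HM22}.

\begin{lem}\label{kernel}
For a smooth fiber $F$, the kernel of $H^2(X,\IR) \to H^2(F,\IR)$ is the
hyperplane $\lambda^\perp$.
\end{lem}

\begin{proof}
Let $x \in \lambda^\perp$ and let $\omega$ be a K\"ahler class. By
\eqref{degree}, $\int_F (\omega + sx)^n$ does not depend on $s$. So
$\int_F x \, \omega^{n-1} = 0$ and, if $n \geq 2$, also
$\int_F x^2 \omega^{n-2} = 0$. The class $x|_F$ is of type $(1,1)$ because
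$\sigma|_F = 0$. The Hodge index theorem gives $x|_F = 0$. Finally
$\omega|_F \neq 0$, so the kernel is no larger.
\end{proof}

The image of the restriction is therefore a rational line, spanned by
$\omega|_F$ for any K\"ahler class $\omega$. Exactly one of the two primitive
integral classes on this line is a K\"ahler class. We call it $\theta_F$. It is
the unique primitive integral class on $F$ that is the restriction of a K\"ahler
class of $X$, so it is the polarization considered in \cite{Wie16}.

\begin{defin}
The \emph{polarization type} $\pol(f)$ is the type of $\theta_F$.
\end{defin}

Let $T$ be a connected complex space with finitely many irreducible components.
Let $\kX \to T$ and $P \to T$ be proper flat families of irreducible holomorphic
symplectic manifolds and of projective varieties. A $T$--morphism
$\phi \colon \kX \to P$ is a \emph{family of Lagrangian fibrations} if each
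$\phi_s \colon \kX_s \to P_s$ is a Lagrangian fibration. Its members are called
\emph{deformation equivalent}.

\begin{theo}\label{deform}
The tuple $\pol(f)$ is independent of the smooth fiber $F$, and all members of a
family of Lagrangian fibrations give the same tuple.
\end{theo}

\begin{proof}
Choose $x \in H^2(X,\IZ)$ with $x|_F \neq 0$. Then $x|_F$ is a multiple of
$\theta_F$. So the type of $\theta_F$ consists of the elementary divisors of
$x|_F$, divided by the first one. By Ehresmann's theorem these do not change as
$F$ moves over the connected manifold $B^\circ$.

For a family $\phi$ we may assume $T$ smooth, by resolving its irreducible
components. It suffices to show that $\pol(\phi_s)$ is constant near a given
point $0 \in T$. Choose $b \in P_0^\circ$. Then $P \to T$ is smooth at $b$ and
has a local section $\tau$ through $b$. The proper map $\phi$ is a submersion
along $F = \phi^{-1}(b)$, hence over a neighborhood of $b$. After shrinking $T$
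to a ball, the $F_s = \phi^{-1}(\tau(s))$ are therefore smooth fibers of the
$\phi_s$ and form a differentiably trivial family. A class $x$ on $\kX_0$ as
above extends to $\kX$, and its restrictions to the $F_s$ all have the same
elementary divisors.
\end{proof}

\section{Hilbert schemes of K3 surfaces}\label{hilbert}

Let $S$ be a projective K3 surface and $n \geq 2$. Let
$\rho \colon S^{[n]} \to S^{(n)}$ be the Hilbert--Chow morphism and $E$ its
exceptional divisor. For $\alpha \in H^k(S,\IZ)$ we write $\alpha_i$ for its
pullback to a power of $S$ under the $i$--th projection.

The class $\alpha_1 + \cdots + \alpha_n$ on $S^n$ is the pullback of an
\emph{integral} class $\alpha^{(n)}$ on $S^{(n)}$. The classical way to see this
is to represent $\alpha$ by a map $g$ from $S$ to a topological abelian group
$K(\IZ,k)$, and to note that $g(s_1) + \cdots + g(s_n)$ is symmetric.

We identify $a \in H^2(S,\IZ)$ with $\rho^* a^{(n)}$. A.~Beauville \cite{Bea83}
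showed that
\[ H^2(S^{[n]},\IZ) = H^2(S,\IZ) \oplus \IZ\delta \, , \qquad
2\delta = [E] \, , \qquad q(a + t\delta) = q(a) - 2(n-1)t^2 \, , \]
where $q(a) = \int_S a^2$ is the even unimodular intersection form. Let
$p \in H^4(S,\IZ)$ be the class of a point and put
\[ w \ \coloneqq \ \rho^* p^{(n)} \in H^4(S^{[n]},\IZ) \, , \qquad
\kappa \ \coloneqq \ \frac{(2n-2)!}{2^{n-1}(n-1)!} \, . \]

\begin{prop}\label{formula}
For all $y = a + t\delta \in H^2(S^{[n]},\CC)$,
\[ \int_{S^{[n]}} w \, y^{2n-2}
\ = \ \kappa \, q(y)^{n-2} \bigl( q(y) + (n-1)t^2 \bigr) \, . \]
\end{prop}

\begin{proof}
Every partial derivative of order at most $n-3$ of the left hand side is the
integral of a multiple of $y^{n+1}$. By \eqref{nilp} it vanishes on the
irreducible quadric $q = 0$. So the left hand side is divisible by $q^{n-2}$,
and the difference of the two sides is $q^{n-2}Q$ for a quadratic form $Q$. It
suffices to prove the formula modulo $t^3$, because then $t^3$ divides $Q$ and
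$Q = 0$.

The divisor $E$ is contracted onto the big diagonal $\Delta \subset S^{(n)}$,
which is irreducible of codimension two. The general fiber of $E \to \Delta$ is
a $\IP^1$ on which $E$ has degree $-2$. In rational homology we thus have
$\rho_* \delta = 0$ and $\rho_*(\delta^2) = -\frac{1}{2}[\Delta]$. The map
$S^{n-1} \to \Delta$ given by $2s_1 + s_2 + \cdots + s_{n-1}$ has degree
$(n-2)!$. Since $w$ and $a$ come from $S^{(n)}$, the projection formula yields
$\int w \, \delta \, a^{2n-3} = 0$ and
\begin{align*}
\int w \, a^{2n-2}
&= \frac{1}{n!} \int_{S^n} \Bigl( \sum_i p_i \Bigr)
   \Bigl( \sum_i a_i \Bigr)^{2n-2} = \ \kappa \, q(a)^{n-1} \, , \\
\int w \, \delta^2 a^{2n-4}
&= \frac{-1}{2(n-2)!} \int_{S^{n-1}} \Bigl( 2p_1 + \sum_{i > 1} p_i \Bigr)
   \Bigl( 2a_1 + \sum_{i > 1} a_i \Bigr)^{2n-4} \\
&= -\frac{2 + 4(n-2)}{2(n-2)!} \cdot \frac{(2n-4)!}{2^{n-2}} \, q(a)^{n-2}
 \ = \ -\kappa \, q(a)^{n-2} \, .
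\end{align*}
In the last line the term $2p_1$ contributes the $2$, and each of the $n-2$
other $p_i$ contributes a $4$. As $\binom{2n-2}{2} = (n-1)(2n-3)$, the left hand
side is congruent modulo $t^3$ to
\[ \kappa \bigl( q(a)^{n-1} - (n-1)(2n-3) \, t^2 q(a)^{n-2} \bigr) \, . \]
So is the right hand side, because $2(n-1)^2 - (n-1) = (n-1)(2n-3)$.
\end{proof}

\section{Fibrations of \texorpdfstring{$\kdrei$}{K3[n]}--type}\label{kdreisec}

\begin{theo}\label{main}
Every Lagrangian fibration $f \colon X \to B$ on a manifold of $\kdrei$--type
satisfies $\pol(f) = (1, \ldots, 1)$.
\end{theo}

\begin{proof}
Let $F$ be a smooth fiber and let $(d_1, \ldots, d_n)$ be the type of
$\theta = \theta_F$. Since $d_1 = 1$, we may assume $n \geq 2$. By Theorem
\ref{base} we have $B = \IP^n$. The class $\lambda = c_1(f^*\ko(1))$ satisfies
$\lambda^n = [F]$, and it is primitive by Lemma \ref{primitive}.

Any deformation of $X$ to $S^{[n]}$ identifies the two integral cohomology
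rings, compatibly with $q$ and with integration. Fix one such identification. We
regard $w$ as a class on $X$, where it need not be a Hodge class, and write
\[ \lambda \ = \ a + t\delta \, , \qquad a \in H^2(S,\IZ) \, , \quad
t \in \IZ \, . \]

\emph{Degree two.} By Lemma \ref{kernel} there is a nonzero $m \in \IQ$ with
\[ x|_F \ = \ \frac{(\lambda,x)}{m} \, \theta
\qquad \text{for all } x \in H^2(X,\IQ) \, . \]
Inserting this into \eqref{degree}, with $(A^n) = c_X = 1$, gives
\begin{equation}\label{product}
d_1 \cdots d_n \ = \ m^n \, .
\end{equation}
Thus $m$ is an integer, and we have to show that $m = \pm 1$.

Since $\theta$ is primitive, $m$ divides $(\lambda,x)$ for all integral $x$. The
lattice $H^2(S,\IZ)$ is unimodular, so $a = ma'$ with $a'$ integral. As
$\lambda$ is primitive, it follows that
\[ \gcd(m,t) \ = \ 1 \, . \]
The equation $q(\lambda) = 0$ reads $m^2 q(a') = 2(n-1)t^2$ with $q(a')$ even.
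Hence $m^2$ divides $n-1$, as in \cite[Lem.~2.5]{Mar14}. This settles the case
$n = 2$, and we assume $n \geq 3$ from now on.

\emph{Degree four.} Choose $x \in H^2(X,\IQ)$ with $(\lambda,x) = 1$, so that
$x|_F = \theta/m$ and $\int_F x^n = n!$. Apply Proposition \ref{formula} to
$y = \lambda + sx$, for which $q(y) = 2s + q(x)s^2$. The coefficients of
$s^{n-2}$ give
\[ \binom{2n-2}{n-2} \int_F w \, x^{n-2} \ = \ \kappa \, 2^{n-2}(n-1)\,t^2 \, ,
\qquad \text{that is,} \qquad
\int_F w \, x^{n-2} \ = \ \frac{t^2}{2} \, n! \, . \]
By Theorem \ref{rankone} the class $w|_F$ is a multiple of $(x|_F)^2$, and the
last equation shows that the factor is $t^2/2$. In the basis of
\eqref{normalform} we obtain
\[ w|_F \ = \ \frac{t^2}{m^2} \cdot \frac{\theta^2}{2}
\ = \ \frac{t^2}{m^2} \sum_{i<j} d_i d_j \;
u_i \wedge v_i \wedge u_j \wedge v_j \, . \]
This class is integral, so $m^2$ divides $t^2 d_1 d_2$. Since $d_1 = 1$ and
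$\gcd(m,t) = 1$, it divides $d_2$, and hence each of $d_2, \ldots, d_n$. By
\eqref{product}, $m^{2n-2}$ divides $m^n$. As $2n-2 > n$, this forces
$m = \pm 1$.
\end{proof}

\end{document}
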